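# Structured linear algebra modulo any integer in quasi-linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Toeplitz and Hankel systems over a field have been solvable in quasi-linear time since 1980. The fast algorithms break down over rings with zero divisors. We give a deterministic algorithm for an $n\times n$ Toeplitz-like matrix of displacement rank $\alpha$ over $\mathbb Z/M\mathbb Z$. It solves linear systems and computes the kernel, the Smith form and the determinant in $\tilde O(\alpha^{\omega-1}n\log M)$ bit operations. There is no assumption on the matrix or on $M$, and no factorization of $M$ is needed. The same holds over $\mathbb K[t]/(M)$ for every field $\mathbb K$. It follows that resultants and shortest linear recurrences over these rings can be computed in quasi-linear time, and the Smith form of an integer Toeplitz matrix in softly quadratic time.

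## 1. Introduction

Let $D$ be $\mathbb Z$ or $\mathbb K[t]$, where $\mathbb K$ is a field. The *size* $\lambda(a)$ of a nonzero $a\in D$ is $\log_2|a|$ or $\deg a$, respectively. *Cost* means bit operations or operations in $\mathbb K$, respectively. The notation $\tilde O$ hides factors polylogarithmic in dimensions and sizes. Fix $2<\omega\le3$ such that $k\times k$ matrices can be multiplied in $O(k^\omega)$ operations over every commutative ring.

Let $Z$ denote the lower shift matrix of any size, and put
$$\nabla A=A-ZAZ^T.$$
A *generator of length $\alpha$* of $A$ is a pair of matrices $(G,H)$ with $\alpha$ columns such that $\nabla A=GH^T$. It determines $A$, because $A=\sum_{k\ge0}Z^kGH^T(Z^T)^k$. The least possible length is the *displacement rank* $\operatorname{dr}(A)$. Toeplitz and Sylvester matrices have displacement rank $O(1)$. So do Hankel matrices after their columns are reversed.

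### Results

**Theorem 1.** Let $M\in D$ be a nonzero nonunit and let $R=D/(M)$. Let $A$ be a matrix over $R$ with at most $n$ rows and at most $n$ columns, given by a generator of length $\alpha$, where $1\le\alpha\le n$. There is a deterministic algorithm of cost
$$\tilde O\big(\alpha^{\omega-1}\,n\,\lambda(M)\big)$$
that does the following.

- **(a)** For each of $\alpha$ given vectors $b$, it finds a solution of $Au=b$ or reports that there is none.
- **(b)** It finds a generator of length $O(\alpha)$ of a square matrix whose columns generate $\ker A$.
- **(c)** It computes the Smith form of $A$.
- **(d)** It computes $\det A$, if $A$ is square.

For bounded $\alpha$ this cost is the input size, up to logarithmic factors. For general $\alpha$ it is the best known operation count over a field, multiplied by the cost of one ring operation.

**Corollary 2.** Over $R=D/(M)$, the following can be computed deterministically at cost $\tilde O(n\lambda(M))$:

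1. the resultant of two polynomials $f,g\in R[x]$ of degree at most $n$;
2. if $f$ is monic, the reduced resultant $(f,g)\cap R$, and membership in $(f,g)$, with cofactors, of a polynomial of degree at most $n$;
3. a shortest linear recurrence for a sequence of $n$ elements of $R$, with a parametrization of all shortest recurrences.

**Corollary 3.** Let $A$ be a matrix over $D$ of any rank, with at most $n$ rows and columns. Suppose it is given by a generator of length $\alpha\le n$ with entries of size at most $b$, where $b\ge1$. Its Smith form over $D$ can be computed deterministically at cost $\tilde O(\alpha^{\omega-1}n^2b)$. In particular, over any field, the Frobenius form of an $n\times n$ matrix of displacement rank $\alpha$ can be computed in $\tilde O(\alpha^{\omega-1}n^2)$ operations.

### Best previously known results

*Fields.* Quasi-linear solvers are due to Brent, Gustavson and Yun [BGY], Morf [Mo], and Bitmead and Anderson [BA]. Bostan, Jeannerod and Schost obtained $\tilde O(\alpha^{\omega-1}n)$ with randomization [BJS, BJMS]. Khichane and Neiger [KN] recently reached this bound deterministically for linear systems and nullspaces. Newton–Hensel lifting carries field algorithms over to $\mathbb Z/p^r$ when the matrix is invertible modulo $p$ [Pa]. The difficulty lies in the other matrices.

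*Recurrences and linear systems over rings.* The Reeds–Sloane algorithm [RS] finds a shortest recurrence over $\mathbb Z/M$. It is quadratic in $n$ and needs the factorization of $M$. Kuijper and Pinto [KP] parametrize all shortest recurrences over $\mathbb Z/p^r$, also in quadratic time. Over $\mathbb K[t]/(t^r)$, a Toeplitz system can be expanded into a structured system over $\mathbb K$, which gives the bound $\tilde O(r^\omega n)$. Hyun, Neiger and Schost [HNS] compute whole annihilator ideals over this ring, with bounds that are superlinear in the order or in $r$.

*Resultants.* Fieker, Hofmann and Sircana [FHS] compute resultants and reduced resultants over $\mathbb Z/M$ in $\tilde O(n^2\log M)$ bit operations. Moroz and Schost [MS] compute the resultant over $\mathbb K[t]/(t^r)$ in $\tilde O(nr)$ operations when the characteristic is zero or large enough. Their method uses differentiation in $t$.

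*Smith forms.* The black-box algorithms over local rings [EGNS, Sp] apply to Toeplitz matrices but are at least quadratic in $n$. Over $\mathbb Z$, Birmpilis, Labahn and Storjohann [BLS] give a Las Vegas bound of $\tilde O(n^\omega b)$ for nonsingular dense matrices.

To my knowledge, all four parts of Theorem 1 are new already for Toeplitz matrices over $\mathbb Z/2^r$, even if randomization is allowed. The same applies to Corollary 3 for integer Toeplitz matrices. I have not optimized the logarithmic factors.

### The idea

Kuijper and Pinto organize the recurrences of a sequence over $\mathbb Z/p^r$ by $p$-adic level and leading monomial. On each level, all leading monomials are shifts of just two. We show that the kernel of every structured matrix has this shape: on each level its leading positions form $O(\alpha)$ intervals, *with a constant independent of the level* (Lemma 6).

Now eliminate the matrix one level at a time, always choosing the first available pivots. The pivot columns turn out to be the complement of these leading positions. Hence the matrix that remains after any number of levels still has displacement rank $O(\alpha)$ (Lemma 8). This permits divide and conquer on the precision, so that no single level has to be processed at full precision.

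## 2. Arithmetic with generators

Arithmetic and extended gcds in $D$, simultaneous reduction, and Chinese remaindering have quasi-linear cost [GG]. Polynomial multiplication over any commutative ring is quasi-linear [CK]. We also use the following four deterministic algorithms.

**(F1)** [St, Ch. 7] The Smith form of a matrix over $D/(Q)$ with at most $k$ rows and columns, with invertible transformation matrices, costs $\tilde O(k^\omega\lambda(Q))$. In particular, an invertible matrix can be inverted at this cost.

**(F2)** [JNSV, JNV] Let $\mathbb F$ be a field, $f\in\mathbb F[y]^{\beta}$, $\sigma\geq 1$ and $s\in\mathbb Z^\beta$. The $s$-Popov basis $P$ of the module
$$\{a\in\mathbb F[y]^{1\times\beta}:\ af\equiv0\bmod y^\sigma\}$$
can be computed in $\tilde O(\beta^{\omega-1}(\sigma+\beta))$ operations. Its rows are the reduced Gröbner basis for an order refining $\deg_s a=\max_i(\deg a_i+s_i)$. Their leading monomials are $y^{\delta_i}e_i$, with $\sum\delta_i\le\sigma$. Column $i$ of $P$ has degree $\delta_i$, and
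$$\deg_s(cP)=\max_i(\deg c_i+s_i+\delta_i).$$

**(F3)** [ZLS] Consider a $\beta\times(\beta+1)$ matrix over $\mathbb F[y]$ whose column degrees sum to at most $\sigma$. A basis of its right kernel can be computed in $\tilde O(\beta^{\omega-1}(\sigma+\beta))$ operations.

**(F4)** [Be] Two nonzero elements of $D$ can be written, up to units, as products of powers of a common set of pairwise coprime nonunits, at quasi-linear cost.

The algorithms in (F2) and (F3) are the same for all fields. They use only ring operations, zero tests and inversions.

**Lemma 4.** Over a commutative ring, consider matrices with at most $n$ rows and columns, given by generators of length at most $\beta$. Each of the following takes $\tilde O(\beta^{\omega-1}(n+\beta))$ ring operations:

1. multiplying such a matrix by $O(\beta)$ vectors;
2. finding a generator of length $O(\beta)$ of a transpose, a sum, a product, or a block matrix with $O(1)$ blocks;
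3. finding a generator of length $O(\beta)$ of a submatrix $A[I,J]$, where $I$ and $J$ are unions of $O(\beta)$ intervals. The same holds for moving such rows and columns to the front, or back to their places.

Moreover, $\operatorname{dr}(A^{-1})\le\beta+2$ if $A$ is invertible.

*Proof.* These facts are standard [Pa, BJMS]. We check that no division is needed.

(1) Read vectors as polynomials, and let $g_k,h_k$ be the columns of $G,H$. If $A$ has $m$ rows, then
$$Au=\sum_k g_k(x)\,[h_k(1/x)u(x)]_+\bmod x^m,\tag{1}$$
where $[\cdot]_+$ is the polynomial part. After reversing polynomials and padding, the task is to compute $U^T(VW^T\bmod x^n)$. Here $U,V,W$ are vectors of $\beta$ polynomials of degree less than $n$, and $\beta\le n$ are powers of two.

Following [BJMS], allow $V$ and $W$ to have $\gamma$ columns and degree less than $\nu=n/\gamma$. Split them into low and high halves. Then
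$$VW^T\bmod x^\nu=V_0W_0^T+x^{\nu/2}\big([V_0\ V_1][W_1\ W_0]^T\bmod x^{\nu/2}\big).$$
Cut $U^T$ into $\gamma$ slices of degree less than $\nu$. Then $(U^TV_0)W_0^T$ takes $O(\beta/\gamma)$ products of $\gamma\times\gamma$ matrices of degree $O(\nu)$, which is $\tilde O(\beta\gamma^{\omega-2}n)$ operations. The second term is the same problem with $\gamma$ doubled. When $\gamma=\beta$, compute $VW^T$ directly and multiply by the sliced $U^T$.

(2) and (3). Let $e$ be the last unit vector. From $Z^TZ=1-ee^T$ we get
$$\nabla(AB)=(\nabla A)B+ZAZ^T\,\nabla B-(ZAe)(ZB^Te)^T.$$
So products reduce to part (1). Sums and transposes are immediate. The other operations are sums and products involving $0/1$ matrices whose ones fill $O(\beta)$ diagonal segments. The displacement of such a matrix has $O(\beta)$ nonzero entries.

For the inverse, put $\Delta A=ZA-AZ$. Direct calculation gives
$$\Delta A=-(\nabla A)Z+ZAee^T,\qquad \nabla A=-(\Delta A)Z^T+Ae_1e_1^T,\qquad \Delta(A^{-1})=-A^{-1}(\Delta A)A^{-1}.\tag{2}$$
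The bound follows. ∎

**Lemma 5 (compression).** Let $A$ be a matrix over $D/(Q)$ with at most $n$ rows and columns, given by a generator of length $\beta$. At cost $\tilde O(\beta^{\omega-1}(n+\beta)\lambda(Q))$ one can compute:

1. a generator of $A$ of minimal length;
2. the *content* of $A$, that is, a generator of the ideal of its entries;
3. a generator of $A/d$ modulo $Q/d$, given a divisor $d$ of $Q$ that divides $A$.

*Proof.* We first write $G=G_0C$, where $G_0$ is left invertible and has at most $\beta$ columns. If $G$ has at most $2\beta$ rows, use (F1). Otherwise factor its upper and lower halves recursively as $G_1C_1$ and $G_2C_2$. Factor $\binom{C_1}{C_2}=G_3C$ by (F1), and put $G_0=\operatorname{diag}(G_1,G_2)G_3$.

Factor $H=H_0C'$ in the same way and apply (F1) to $CC'^T$. This gives
$$\nabla A=G_*\operatorname{diag}(\sigma_1,\dots,\sigma_k)H_*^T,$$
with $G_*,H_*$ left invertible and $\sigma_1\mid\dots\mid\sigma_k\ne0$.

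The column module of $\nabla A$ is isomorphic to $\bigoplus_i(\sigma_i)$. It needs $k$ generators, as one sees by localizing at a prime where $\sigma_k\neq0$. A factorization of $\nabla A$ with inner dimension $l$ makes this module a quotient of a submodule of $(D/(Q))^l$. Since $D$ is a principal ideal domain, this forces $l\ge k$.

The entries of $A$ and of $\nabla A$ generate the same ideal, which is $(\sigma_1)$, or zero if $k=0$. For part (3), divide each $\sigma_i$ by $d$. ∎

## 3. The staircase lemma

The *leading position* of a nonzero vector is the index of its last nonzero coordinate. For a subspace $\mathcal K\subseteq\mathbb F^n$, let $\operatorname{LP}(\mathcal K)$ be the set of leading positions of its nonzero vectors. It has $\dim\mathcal K$ elements.

The *column rank profile* of a matrix over a field is the set of indices of the columns that are not combinations of earlier columns. It is the complement of $\operatorname{LP}(\ker A)$. It is also the set of positions at which vectors of the row space have their first nonzero entry. The row rank profile is defined by transposition. If $I$ and $J$ are the two profiles, then $A[I,J]$ is invertible and has size $\operatorname{rank}A$.

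**Lemma 6.** Let $\Lambda$ be a field or a quotient of a discrete valuation ring, with residue field $\mathbb F$. Let $A$ be a matrix over $\Lambda$ with $n$ columns and $\operatorname{dr}(A)\le\alpha$. Let $\mathcal K$ be the image of $\ker A$ in $\mathbb F^n$. Then $\operatorname{LP}(\mathcal K)$ is a union of at most $\alpha+2$ intervals, and its complement is a union of at most $\alpha+3$.

*Proof.* By (2), $ZA-AZ=G'H'^T$, where $H'$ has $\alpha+1$ columns. Put
$$\mathcal N=\ker A,\qquad \mathcal N'=\{u\in\mathcal N:H'^Tu=0\}.$$
For $u\in\mathcal N'$ we have $AZu=ZAu=0$, so $Z\mathcal N'\subseteq\mathcal N$.

The module $\mathcal N/\mathcal N'$ embeds in $\Lambda^{\alpha+1}$, so it is generated by $\alpha+1$ elements. Hence the image $\mathcal K'$ of $\mathcal N'$ has codimension at most $\alpha+1$ in $\mathcal K$. Also $Z\mathcal K'\subseteq\mathcal K$.

Therefore $i\in\operatorname{LP}(\mathcal K')$ and $i<n$ imply $i+1\in\operatorname{LP}(\mathcal K)$. So each maximal interval of $\operatorname{LP}(\mathcal K)$ ends at $n$ or at an element of $\operatorname{LP}(\mathcal K)\setminus\operatorname{LP}(\mathcal K')$. The latter set has at most $\alpha+1$ elements. ∎

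## 4. Rank profiles over a field

We need the rank profiles themselves, because our structure bounds depend on this choice of pivots.

**Proposition 7.** Let $A$ be a matrix over a field $\mathbb F$ with at most $n$ rows and columns, given by a generator of length $\beta$. In $\tilde O(\beta^{\omega-1}(n+\beta))$ operations one can compute its row and column rank profiles $I,J$ and a generator of length $O(\beta)$ of $A[I,J]^{-1}$. The algorithm is the same for all fields and uses only ring operations, zero tests and inversions.

*Proof.* Identify $\mathbb F^\sigma$ with $\mathbb F[y]/(y^\sigma)$. For $f\in(\mathbb F[y]/(y^\sigma))^\beta$ and $d\in\mathbb Z^\beta$, define the *shift span*
$$\mathcal V(f,d)=\operatorname{span}\{y^kf_i:\ 0\le k<d_i\}=\{af:\ \deg_{-d}a<0\}.$$

**Step 1: the row space of $A$ is a shift span.** This step adapts the reduction of [KN].

Let $A$ be $m\times\sigma$. Let $g$ be the row of polynomials $g_k$ in (1), and $h$ the column of polynomials $h_k$. By (F2), transposed and with zero shift, compute a matrix $P(x)$ whose columns are a reduced basis of $\{c:gc\equiv0\bmod x^m\}$. Its column degrees $d_i$ sum to at most $m$. With $y=1/x$ we can write
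$$P=V(y)\operatorname{diag}(x^{d_i}),$$
where $V$ is a polynomial matrix, $V(0)$ is invertible, and column $i$ of $V$ has degree at most $d_i$. Put $\varphi=V(y)^{-1}h(y)\in\mathbb F[[y]]^\beta$.

By (1), $Au=0$ if and only if $h(y)u(x)-Pc\in y\mathbb F[[y]]^\beta$ for some $c\in\mathbb F[x]^\beta$. Multiply by $V^{-1}$. The condition becomes: the coefficient of $x^k$ in $\varphi_i(y)u(x)$ vanishes for all $i$ and all $0\le k<d_i$. That coefficient is the scalar product of $u$ with $y^k\varphi_i\bmod y^\sigma$. So the row space of $A$ is $\mathcal V(\varphi\bmod y^\sigma,d)$.

To compute $\varphi$, use (F3) to find a basis vector $(\psi,\eta)$ of the kernel of $[V\mid-h]$. If $\eta(0)=0$, then $\psi(0)=0$, which is impossible for a basis vector. So $\eta(0)\neq0$, and $\varphi=\psi/\eta$ takes $\beta$ series divisions.

**Step 2: two operations on shift spans.** Let $P$ and $\delta$ now be given by (F2) for $f$, an order $\tau\le\sigma$, and the shift $-d$.

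*Basis.* If $\tau=\sigma$, the vectors $y^kf_i$ with $0\le k<\min(d_i,\delta_i)$ form a basis of $\mathcal V(f,d)$. They span because reduction modulo the Gröbner basis does not increase $\deg_{-d}$. They are independent because they come from standard monomials.

*Restriction.* The degree formula in (F2) gives
$$\mathcal V(f,d)\cap(y^\tau)=y^\tau\,\mathcal V(f',d-\delta),\qquad f'=y^{-\tau}Pf\bmod y^{\sigma-\tau}.$$
To compute $Pf$, cut the columns of $P$ into slices of degree less than $\lceil\sigma/\beta\rceil$. There are at most $2\beta$ slices in all. Cut each corresponding shifted entry of $f$, taken modulo $y^\sigma$, into $\beta$ slices. What remains is one product of matrices of dimension $O(\beta)$ and degree less than $\lceil\sigma/\beta\rceil$.

Thus restriction, and finding the index set of a basis, each take $\tilde O(\beta^{\omega-1}(\sigma+\beta))$ operations.

**Step 3: the profiles.** Number the columns from $0$. Then $J$ is the set of $y$-adic valuations of the nonzero elements of the row space.

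To find the valuations in a shift span, take $\tau=\lfloor\sigma/2\rfloor$. The valuations below $\tau$ are those of the span reduced modulo $y^\tau$. The others come from its restriction. Recurse on both halves. When $\sigma\le\beta$, write out a basis and use dense elimination, in $\tilde O(\beta^\omega)$ operations. Each depth of the recursion takes $\tilde O(\beta^{\omega-1}(n+\beta))$ operations. Transposition gives $I$.

**Step 4: the inverse.** By Lemmas 6 and 4 we obtain a generator of length $O(\beta)$ of the $\rho\times\rho$ matrix $B=A[I,J]$. Let $C$ be a dense $\gamma\times\rho$ matrix with $\gamma=O(\beta)$. The matrix
$$\begin{pmatrix}B&0&1_\rho\\-C&1_\gamma&0\end{pmatrix}$$
has a generator of length $O(\beta)$. The vectors of its row space that begin with $\rho$ zeros are exactly the vectors $(0,w,wCB^{-1})$.

So Step 1, followed by restriction and basis, produces a matrix $[E\mid ECB^{-1}]$ with $E$ invertible of size $\gamma$. Dense linear algebra then gives $CB^{-1}$. Apply this to $B$ and to $B^T$. By (2), the results give a generator of $B^{-1}$. ∎

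## 5. Elimination by levels

Fix a nonzero nonunit $\pi\in D$ and a nonunit divisor $q$ of $\pi$ with $\gcd(q,\pi/q)=1$. Let $\mathcal O$ be the ring of fractions of $D$ with denominator coprime to $q$. It is a principal ideal domain, and $\mathcal O/(\pi^k)=D/(q^k)$. *Integral* means having entries in $\mathcal O$.

On a first reading, take $\pi=q$ prime. The general case is needed only in Section 8.

The displacement rank of an integral matrix equals the rank of its displacement over the fraction field. In particular, it does not change under division by $\pi$.

Call an integral matrix $S$ *clean* if both of the following hold:

- it has the same row and column rank profiles $I',J'$ modulo every prime divisor of $q$, so that $S[I',J']$ is invertible over $\mathcal O$;
- the Schur complement of $S[I',J']$ in $S$ is divisible by $\pi$.

If $\pi$ is prime, every integral matrix is clean.

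Given an integral matrix $A$, put $S_0=A$ and $I_0=J_0=\emptyset$. If $S_j$ is clean with profiles $I',J'$, define
$$I_{j+1}=I_j\cup I',\qquad J_{j+1}=J_j\cup J',\qquad S_{j+1}=\pi^{-1}\cdot\big(\text{Schur complement of }S_j[I',J']\text{ in }S_j\big).$$
Rows and columns keep their original labels and order, and empty blocks are allowed. Call $A$ *$h$-clean* if $S_0,\dots,S_{h-1}$ are clean. This is the usual local elimination (see [DSV]) with a specific choice of pivots. Starting the construction from $S_a$ produces $S_a,S_{a+1},\dots$.

**Lemma 8.** Let $A$ be $h$-clean with $h\ge1$, and let $\operatorname{dr}(A)\le\alpha$ with $\alpha\geq1$. Move the rows $I_h$ and the columns $J_h$ to the front, and write
$$A=\begin{pmatrix}B&A_{12}\\A_{21}&A_{22}\end{pmatrix}.$$

1. The matrices $\pi^{h-1}B^{-1}$, $Y=B^{-1}A_{12}$ and $W=A_{21}B^{-1}$ are integral, and
$$A=\begin{pmatrix}1&0\\W&1\end{pmatrix}\begin{pmatrix}B&0\\0&\pi^hS_h\end{pmatrix}\begin{pmatrix}1&Y\\0&1\end{pmatrix}.\tag{3}$$
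The Smith form of $B$ consists of $|J_{j+1}|-|J_j|$ entries $\pi^j$ for each $j<h$.

2. Let $p\mid q$ be prime and $\mathbb F=D/(p)$. Let $\mathcal K_h$ be the reduction modulo $p$ of the kernel of $A$ over $D_{(p)}/(\pi^h)$. In the original column order, $\operatorname{LP}(\mathcal K_h)$ is the complement $J_h^c$ of $J_h$. The same holds for $I_h$ and the left kernel.

3. The sets $I_h$ and $J_h$ are unions of at most $\alpha+3$ intervals. The matrices $B$, $\pi^hB^{-1}$, $Y$, $W$ and $S_h$ have displacement rank at most $c_0\alpha$, where $c_0$ is an absolute constant.

*Proof.* (1) At level $j$, the remaining matrix is $\pi^jS_j$ and the pivot block is $\pi^jB_j$, with $B_j$ invertible over $\mathcal O$. So all elimination multipliers are integral. Ordering rows and columns by level gives
$$A=L\operatorname{diag}(B_0,\pi B_1,\dots,\pi^{h-1}B_{h-1},\pi^hS_h)\,U,$$
with $L$ and $U$ integral and block unitriangular. Group the first $h$ blocks together. Then
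$$B=L_{11}\operatorname{diag}(\pi^jB_j)_{j<h}U_{11},\qquad Y=U_{11}^{-1}U_{12},\qquad W=L_{21}L_{11}^{-1}.$$
All claims follow.

(2) Let $\mathcal K_0$ be the whole space. We prove $\operatorname{LP}(\mathcal K_j)=J_j^c$ by induction on $j$. The case $j=0$ is trivial.

Assume the claim for some $j<h$. Then projection to the coordinates $J_j^c$ preserves the leading position of every nonzero vector of $\mathcal K_j$. This applies in particular to the vectors of $\mathcal K_{j+1}\subseteq\mathcal K_j$.

Use (3) at level $j$, and put $w=u_{J_j^c}$. The congruence $Au\equiv0\pmod{\pi^{j+1}}$ is equivalent to
$$B(u_{J_j}+Yw)\equiv0\pmod{\pi^{j+1}}\quad\text{and}\quad S_jw\equiv0\pmod\pi.$$
The first condition can always be met by taking $u_{J_j}=-Yw$. So the projection of $\mathcal K_{j+1}$ is the reduction modulo $p$ of $\ker(S_j\bmod\pi)$.

Since $S_j$ is clean, it is equivalent modulo $\pi$ to $\operatorname{diag}(1,0)$. So this reduction is all of $\ker(S_j\bmod p)$. The leading positions of that kernel are $J_j^c\setminus J'=J_{j+1}^c$. This completes the induction. The statement for rows follows by transposition.

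(3) The first claim follows from part (2) and Lemma 6. Each listed matrix is obtained from $A$ by a bounded number of the operations of Lemma 4 over the fraction field, and a scaling. ∎

The constant $c_0$ does not depend on $h$. Applying Lemma 4 one level at a time would give only an exponential bound in $h$.

## 6. Divide and conquer on the precision

"Knowing a matrix to precision $k$" means having a generator of it modulo $\pi^k$. We compress by Lemma 5 after every operation and every reduction of precision. So the stored length never exceeds the displacement rank of the exact matrix being approximated.

One operation of Lemma 4 or 5, on generators of length $O(\alpha)$ at precision $k$, costs $\tilde O(\alpha^{\omega-1}nk\lambda(\pi))$. To divide by $\pi^j$, divide by $q^j$ and multiply by the inverse of the unit $(\pi/q)^j$.

We use three subroutines.

**Leaf.** Given $S$ to precision $1$, this establishes that $S$ is clean. It returns the profiles $I',J'$, and $S[I',J']^{-1}$ to precision $1$. For prime $\pi$ this is Proposition 7. Nothing else in Sections 6 and 7 uses the primality of $\pi$.

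**Lift.** Suppose $X=\pi^hB^{-1}$ is integral and known to precision $k>h$, and $B$ is known to precision $l+h$. Then $O(\log l)$ operations at precision $l+h$ give $X$ to precision $l$.

Indeed, lift the known generator to get an integral matrix $X'\equiv X\pmod{\pi^k}$. Form the Newton iterate $X''=2X'-\pi^{-h}X'BX'$. Since $XB=BX=\pi^h$,
$$X-X''=\pi^{-h}(X-X')B(X-X').$$
So $X''$ is integral and $X''\equiv X\pmod{\pi^{2k-h}}$. Computing $X'BX'$ to precision $l+h$ therefore gives $X$ to precision $\min(l,2k-h)$. Each iteration doubles $k-h$, until precision $l$ is reached.

**Complete.** In the setting of Lemma 8, suppose that $I_h$ and $J_h$ are known, that $X=\pi^hB^{-1}$ is known to precision $3h$, and that $A$ is known to precision $l+2h$. Lift $X$ to precision $l+h$. Then compute, to precision $l$,
$$Y=\pi^{-h}XA_{12},\qquad W=\pi^{-h}A_{21}X,\qquad \pi^hS_h=A_{22}-A_{21}Y.$$
The loss of precision is only $2h$, although $\det B$ may be divisible by a power of $\pi$ close to $\pi^{nh}$.

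**Algorithm Factor$(A,h)$.** The input is a power of two $h$, and $A$ to precision $4h$. The output consists of $I_h$, $J_h$, the numbers $|J_j|$ for $j\le h$, and $X=\pi^hA[I_h,J_h]^{-1}$ to precision $3h$.

If $h=1$, call Leaf. This gives $X$ to precision $2$. Lift it to precision $3$ and return.

If $h=2g$, proceed as follows.

1. Call Factor$(A,g)$. This gives $I_g$, $J_g$ and $X_1=\pi^gA[I_g,J_g]^{-1}$.
2. Apply Complete at level $g$ with $l=6g$. This gives $Y$ and $W$ to precision $6g$, and $S_g$ to precision $5g$.
3. Call Factor$(S_g,g)$. This gives $I'=I_h\setminus I_g$, $J'=J_h\setminus J_g$ and $X_2=\pi^gS_g[I',J']^{-1}$.
4. Let $Y'$ consist of the columns $J'$ of $Y$, and $W'$ of the rows $I'$ of $W$. Compute, to precision $3g$,
$$X=\begin{pmatrix}\pi^gX_1&0\\0&0\end{pmatrix}+\begin{pmatrix}-Y'\\1\end{pmatrix}X_2\begin{pmatrix}-W'&1\end{pmatrix}.\tag{4}$$
Restore the original order of the rows and columns.
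5. Lift $X$ to precision $3h$.

**Proposition 9.** If $\operatorname{dr}(A)\le\alpha\le n$, then Factor is correct and costs $\tilde O(\alpha^{\omega-1}nh\lambda(\pi))$.

*Proof.* The Schur complement of $A[I_g,J_g]$ in $A[I_h,J_h]$ is $\pi^gS_g[I',J']$. So (4) is the block inversion formula, multiplied by $\pi^{2g}$.

The precisions suffice. Step 2 needs $A$ to precision $6g+2g=4h$. Step 3 needs $S_g$ to precision $4g$. Step 5 starts from precision $3g>h$ and needs $A$ to precision $3h+h=4h$.

Every recursive call receives an approximation of some $S_a$ belonging to the *original* matrix $A$. By Lemma 8(3), its compressed generator has length $O(\alpha)$, with an absolute constant. Now apply Lemma 8 to $S_a$. It shows that all index sets in the call are unions of $O(\alpha)$ intervals, and that all generators in the call have length $O(\alpha)$. These constants do not depend on the depth of the call. Hence the cost satisfies
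$$T(h)\le2T(h/2)+\tilde O(\alpha^{\omega-1}nh\lambda(\pi)),\qquad T(1)=\tilde O(\alpha^{\omega-1}n\lambda(\pi)).$$
The bound follows. ∎

Factor calls Leaf on $S_0,S_1,\dots,S_{h-1}$ in this order. Each step uses only the cleanness of levels on which Leaf has already returned.

## 7. Theorem 1 modulo a prime power

We solve the four problems over $\mathcal O/(\pi^r)$. Lift the input generator to $D$. Then $A$ is an exact matrix with $\operatorname{dr}(A)\le\alpha$, known to any precision. Let $h$ be the least power of two with $h\ge r$.

### Systems, kernel and Smith form

Multiply $A$ and $b$ by $\pi^{h-r}$ and replace the modulus by $\pi^h$. This leaves the integral solutions unchanged and shifts the Smith exponents by $h-r$. So we may assume $r=h$.

Run Factor, and then Complete with $l=2h$. Write $I=I_h$ and $J=J_h$. Lemma 8(1) gives the Smith form, which proves (c).

Put $v=u_J+Yu_{J^c}$. By (3), the congruence $Au\equiv b\pmod{\pi^h}$ is equivalent to
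$$Bv\equiv b_I\quad\text{and}\quad b_{I^c}\equiv Wb_I\pmod{\pi^h}.$$
The first congruence says that $v=B^{-1}b_I+Xz$ for some integral $z$. Since $X$ is integral, an integral $v$ of this form exists exactly when $Xb_I\equiv0\pmod{\pi^h}$.

If both tests succeed, then $u_J=\pi^{-h}Xb_I$ and $u_{J^c}=0$ is a solution. Lemma 4(1) handles $\alpha$ vectors $b$ at once. This proves (a).

Taking $b=0$ shows that the kernel is generated by the columns of
$$\begin{pmatrix}X&-Y\\0&1\end{pmatrix},$$
with the rows restored to their original order. This proves (b).

### The determinant

Let $A$ be the unscaled $n\times n$ matrix, and run Factor$(A,h)$. If $|I_h|<n$, then $\det A\equiv0\pmod{\pi^h}$ by (3). Otherwise $\pi^{h-1}A^{-1}$ is integral.

Call a square integral matrix $T$ *admissible* if it is nonsingular and $\pi^{h-1}T^{-1}$ is integral. We compute the determinant of an admissible $s\times s$ matrix by recursion on $s$. The case $s=1$ is trivial.

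For $s>1$, let $T_k$ consist of the first $k=\lfloor s/2\rfloor$ columns of $T$. Run Factor$(T_k,h)$ and Complete. By admissibility, $T_ku\equiv0\pmod{\pi^h}$ implies $u\equiv0\pmod\pi$. So by (3), all $k$ columns are pivot columns. Moving the pivot rows to the front turns $T$ into
$$\begin{pmatrix}B&T_{12}\\T_{21}&T_{22}\end{pmatrix}.$$
By Lemma 8(1), $B$ is admissible and $W=T_{21}B^{-1}$ is integral. So $T'=T_{22}-WT_{12}$ is integral. It is admissible, because its inverse is a submatrix of $T^{-1}$. We have
$$\det T=\pm\det B\,\det T',$$
with the sign of the row permutation. Recurse on $B$ and $T'$.

Each depth of the recursion loses $2h$ in precision. So an initial precision of $2h(\lceil\log_2n\rceil+1)$ suffices. It remains to show that the displacement rank does not grow.

**Lemma 10.** Every matrix in this recursion has displacement rank $O(\alpha)$, with an absolute constant.

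*Proof.* Fix a prime $p\mid q$. On an admissible matrix $T$, perform Gaussian elimination column by column. In each column, choose as pivot the first unused row whose entry has minimal $p$-adic valuation. Let $i_1,i_2,\dots$ be the pivot rows, and put $\Pi_k(T)=\{i_1,\dots,i_k\}$.

*Claim.* For any $k$, let $T_k$ be the first $k$ columns of $T$, and let $\mathcal K$ be the reduction modulo $p$ of the left kernel of $T_k$ over $D_{(p)}/(\pi^h)$. Then $\Pi_k(T)$ is the complement of $\operatorname{LP}(\mathcal K)$.

The elimination gives $T=LU$ over $D_{(p)}$, with $U$ upper triangular. Column $j$ of $L$ has a $1$ in row $i_j$, zeros in rows $i_1,\dots,i_{j-1}$, and multiples of $p$ in all rows before $i_j$. Hence $L$ is invertible over $D_{(p)}$, and $\pi^{h-1}U^{-1}$ has entries in $D_{(p)}$.

We have $T_k=L_kU_k$, where $L_k$ consists of the first $k$ columns of $L$ and $U_k$ is the leading $k\times k$ block of $U$. So $zT_k\equiv0\pmod{\pi^h}$ implies $zL_k\equiv0\pmod p$. Conversely, since $L$ is invertible, every left kernel vector of $L_k$ modulo $p$ lifts to an exact one. Thus $\mathcal K$ is the left kernel of $L_k\bmod p$.

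The columns of $L_k\bmod p$ have their first nonzero entries in the distinct rows $i_1,\dots,i_k$. So its row rank profile is $\Pi_k(T)$. This proves the claim.

By the claim and Lemma 6, each set $\Pi_k=\Pi_k(A)$ is a union of $O(\alpha)$ intervals. By the claim and Lemma 8(2), the pivot rows found by Factor$(T_k,h)$ are $\Pi_k(T)$.

The elimination rule makes the same choices on $B$ as in its first $k$ steps on $T$, because only unchosen rows were deleted. On $T'$ it makes the remaining choices. By induction, every matrix in the recursion therefore has the following form, for some $k<l$: take the Schur complement of $A[\Pi_k,\{1,\dots,k\}]$ in $A$, and keep the rows $\Pi_l\setminus\Pi_k$ and the columns $k+1,\dots,l$. This is a bounded number of operations of Lemma 4, applied to $A$. ∎

A call of size $s$ has a compressed generator of length at most $\min(s,O(\alpha))$. Apart from its recursive calls, it therefore costs $\tilde O(\alpha^{\omega-1}sh\lambda(\pi))$. The sizes at each depth sum to at most $n$. This proves (d), and with it Theorem 1 for $M=\pi^r$ with $\pi$ a given prime.

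## 8. Arbitrary moduli without factoring

We run the algorithm as if $\pi$ were prime, and split the modulus when this fails. This is dynamic evaluation [DDD]. As in directed evaluation [HL], we continue on the larger factor and postpone the smaller one. We must also handle nilpotent elements.

A *task* $(\pi,r)$ is to solve the problem modulo $\pi^r$. The first task is $(M,1)$. Each task runs the algorithm of Section 7, starting with $q=\pi$. During the run, $\pi$ stays fixed and $q$ may shrink through the following operation.

**Decide$(a)$.** By (F4), write, up to units,
$$q=\prod_i b_i^{e_i},\qquad \gcd(a,q)=\prod_i b_i^{f_i},$$
with pairwise coprime nonunits $b_i$, $e_i\ge1$ and $0\le f_i\le e_i$. Put
$$q_0=\prod_{f_i=e_i}b_i^{e_i},\qquad q_1=\prod_{f_i=0}b_i^{e_i}.$$

1. For each $i$ with $0<f_i<e_i$, create the task $(b_i,re_i)$.
2. Let $q'$ be the one of $q_0,q_1$ of smaller size, breaking ties arbitrarily. Create the task $(q',r)$, unless $q'$ is a unit.
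3. Replace $q$ by the other one. If that is a unit, stop the current task, since all its work has been passed on.

The element $a$ is zero modulo $q_0$ and invertible modulo $q_1$. So it is zero or invertible modulo the new $q$. The condition $\gcd(q,\pi/q)=1$ is preserved.

Every created task $(\pi',r')$ satisfies
$$\lambda(\pi')\le\lambda(\pi)/2.\tag{5}$$
In step 1 this holds because $e_i\ge2$. In step 2 it holds by the choice of $q'$.

Shrinking $q$ only enlarges the ring $\mathcal O$. All exact matrices, congruences, and statements of integrality and cleanness obtained so far remain valid. Stored residues are reduced to the new modulus when they are next used.

**Leaf for arbitrary $\pi$.** Run the algorithm of Proposition 7 over $D/(q)$, calling Decide before each zero test and each inversion. For every prime $p$ dividing the current $q$, the run so far reduces to a valid run over the field $D/(p)$. So the operation count of Proposition 7 applies.

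At the end we have sets $I',J'$ that are the rank profiles of $S$ modulo every prime divisor of $q$. We also have a matrix $X'$ that inverts $B=S[I',J']$ modulo every such prime. Write $S$ in blocks around $B$. Then the two matrices
$$1-BX'\qquad\text{and}\qquad S_{22}-S_{21}X'S_{12}$$
vanish modulo every prime divisor of $q$.

Compute their contents modulo $q$ by Lemma 5, and call Decide on each. In both calls $q_1$ is a unit. So if the task continues, both matrices vanish modulo the new $q$. Then $X'\equiv B^{-1}\pmod\pi$ over $\mathcal O$, and $S$ is clean. This is the specification of Leaf.

**Proof of Theorem 1.** A call to Decide costs $\tilde O(\lambda(\pi))$. By Sections 6 and 7, a task $(\pi,r)$ therefore costs $\tilde O(\alpha^{\omega-1}n\lambda(\pi^r))$, not counting the tasks it creates. Unless it is stopped, it returns the correct answer modulo $q^r$ for its final $q$.

This $q^r$ and the moduli of the tasks it creates are pairwise coprime, and their product is $\pi^r$ up to a unit. So at each depth of the task tree, the sizes of the moduli sum to at most $\lambda(M)$. By (5), the depth is at most $\log_2\lambda(M)$. Each task passes its input to its children by simultaneous reduction. The total cost is therefore $\tilde O(\alpha^{\omega-1}n\lambda(M))$.

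It remains to combine the answers. A system is solvable exactly when it is solvable in every component. Solutions, determinants and kernel generators are combined by Chinese remaindering, after padding the generators to a common length. Write the Smith entries of each component as divisors of its modulus, with the modulus itself standing for zero. The $i$-th Smith entry over $R$ is then the product of the $i$-th entries of the components. All these steps fit within the bound. ∎

## 9. Proofs of the corollaries

**Proof of Corollary 2.** (1) Apply Theorem 1(d) to the Sylvester matrix.

(2) Suppose $c=af+bg$ with $\deg c\le n$. Since $f$ is monic, we may reduce $b$ modulo $f$. After that, $\deg a\le n$ and $\deg b\le n$. So membership is a linear system of size $O(n)$ made of two Toeplitz blocks, and Theorem 1(a) applies.

For the reduced resultant, treat a constant $c$ as one more unknown in $af+bg-c=0$, and apply Theorem 1(b). The entries in the row of the kernel matrix that corresponds to $c$ generate $(f,g)\cap R$.

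(3) A recurrence of length $L$ for $s_1,\dots,s_n$ is a solution of the Toeplitz system
$$\sum_{i=1}^Lc_i\,s_{j-i}=-s_j\qquad(L<j\le n).$$
A solution for $L$ gives one for $L+1$ by appending a zero, and $L=n$ always works. So binary search finds the least $L$ with $O(\log n)$ calls to Theorem 1(a). Theorem 1(b) then parametrizes all solutions of that length. ∎

**Proof of Corollary 3.** By Hadamard's inequality or a degree bound, every nonzero minor of $A$ has size at most some explicit $\mu=O(n(b+\log n))$. Take $\pi=2$ or $\pi=t$, and let $h$ be the least power of two greater than $\mu+1$. Run Factor$(A,h)$, and let $B$ be the resulting $\rho\times\rho$ pivot block.

If $S_h\ne0$, then by (3) some nonzero minor of order $\rho+1$ is divisible by $\pi^h$. This contradicts the choice of $h$. So $\operatorname{rank}A=\rho$.

Theorem 1(d) gives $\det B$ modulo $\pi^h$, and this determines $\det B$ exactly. Each of the $\rho$ nonzero invariant factors of $A$ divides $\det B$. If $\det B$ is a unit, they all equal $1$. Otherwise they are the first $\rho$ entries of the Smith form of $A$ modulo $\det B$, written as divisors of $\det B$. Theorem 1(c) computes these. Each step costs $\tilde O(\alpha^{\omega-1}n\mu)$.

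For the Frobenius form of a matrix $A$ over $\mathbb K$, apply this result to $t\cdot1-A$. That matrix has a generator over $\mathbb K[t]$ of length $\alpha+1$ and degree at most $1$. ∎
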